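\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dl}{d\log}
\newcommand{\li}{\ell i}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{Infinitesimal dilogarithm on curves via residues of 2-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic 0 and $C$ a smooth projective curve over $k[t]/(t^m)$. For $m<r<2m$, \"Unver defined a regulator $\rho_{m,r}:{\rm H}^3_B(C,\mathbb{Q}(3))\to k$ by a formula involving many auxiliary liftings, and proved that it is independent of them and vanishes on coboundaries. We give a short proof of this theorem, for all $m$ and $r$. The terms of the formula which involve liftings add up to the residue of one explicit 2-form on the thickened curve. The main invariance property of this form holds because the curve carries no 3-forms. No $K$-theory is needed, and the only global input is the classical residue theorem.
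\end{abstract}

\maketitle

\section{Introduction}

Goncharov's Chow dilogarithm of three rational functions on a complex curve is the integral of a 2-form, obtained by alternating products of one logarithm and two logarithmic differentials \cite[\S 6]{arak}. \"Unver constructed its infinitesimal analog, first over the dual numbers \cite{chow} and then over $k_m:=k[t]/(t^m)$ for all $m\geq 2$ \cite{main}, \cite{pub}. We show that the infinitesimal invariant is a sum of residues of a 2-form of the same kind, and we deduce the main theorem of \cite{main} from this.

Let us first recall that theorem; complete definitions are in \S\ref{setup}. Let $C/k_m$ be a smooth projective curve, with a smooth lifting $\fc$ fixed for each closed point $c$. A class in ${\rm H}^3_B(C,\mathbb{Q}(3))$ is represented by a \v{C}ech cocycle $\gamma=(\gamma_i,\varepsilon_{i,c},\beta_{ij})$. Locally $\gamma_i$ is a sum of wedges of three functions, $\varepsilon_{i,c}$ lies in the Bloch group of $\fc$, and $\delta\beta_{ij}=\gamma_j-\gamma_i$. One picks an index $i$ for the generic point and an index $j_c$ for each $c$. One then lifts $\gamma_i$ and $\beta_{j_ci}$ to higher order in $t$ at the generic point, lifts $\gamma_{j_c}$ at $c$, and forms
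\begin{equation}\label{formula}
\rho_{m,r}(\gamma):=\sum_{c}\Tr\Big(\ell_{m,r}(\res_{\tilde\fc}\tilde\gamma_c)-\li_{m,r}(\varepsilon_{j_c,c})+\res_c\omega_{m,r}(\tilde\gamma_\eta-\delta\tilde\beta_c,\tilde\gamma_c)\Big),
\end{equation}
where $\tilde\gamma_\eta$, $\tilde\beta_c$ and $\tilde\gamma_c$ are the three liftings. The theorem, which is Theorem \ref{mainthm} below, says that this sum is independent of all the choices and induces a map of $\star$-weight $r$ on cohomology.

Our proof runs as follows. For a unit $f$ of $R[t]/(t^{2m})$, let $t^mp(f)$ be the part of degree $\geq m$ of $\log(f/f(0))$. Consider the 2-form
$$
W(f\wedge g\wedge h):=\sum_{\rm cyclic}p(f)\,\dl g\wedge\dl h
$$
on $R[t]/(t^m)$. Given a wedge $\alpha$ of lifted rational functions, expand it in a local equation $s$ of $\tilde\fc$, and let $\Phi_c(\alpha)$ be the coefficient of $t^{r-m-1}s^{-1}dt\wedge ds$ in $W(\alpha)$. Changing the expansion by multiples of $t^m$ changes $W(\alpha)$ by a contraction of a 3-form on $C$, that is, by zero. The first and the last term of (\ref{formula}) then combine to give
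\begin{equation}\label{closed}
\rho_{m,r}(\gamma)=\sum_c\Tr\Big(\Phi_c(\tilde\gamma_\eta-\delta\tilde\beta_c)-\li_{m,r}(\varepsilon_{j_c,c})\Big),
\end{equation}
in which no local lifting appears. The theorem is a formal consequence of two properties of $\Phi_c$. On boundaries it is given by the additive dilogarithm, and on elements which are trivial modulo $t^m$ it satisfies the residue theorem.

Let us describe the relation to earlier work. The regulator, and the plan of comparing generic and local liftings by means of the residue theorem, are due to \"Unver. In \cite[\S\S 3--6]{main}, $\omega_{m,r}$ is a 1-form on the reduced curve which in general depends on a splitting. It is built from an auxiliary map $L_{m,r}$ and the Milnor $K$-theory of truncated polynomial rings, using theorems of Goodwillie and Nesterenko--Suslin. Separate computations then treat changes of lifting, of splitting and of uniformizer. Here this material is replaced by four short lemmas. The savings come from keeping the factor $dt$, so that these 1-forms become the coefficients of one canonical 2-form, and from applying $W$ to a single lifting rather than only to a difference of two.

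Several ingredients have close precedents. In weight two, $W$ is up to sign the map $\Lambda_n$ of \cite[\S 1]{vol}. Its variation under a change of lifting is computed there as a contraction with a derivation, and this is used to recover the additive dilogarithm of \cite{add}. Thus the first half of Lemma \ref{descent} is known, and Lemma \ref{variation} is the weight three version of that computation. According to \cite[\S 1]{vol}, a map of the same shape in weight three occurs in \S 6.1 of the journal version \cite{pub}, so we do not claim the shape of $W$ as new. We know that section only through this description, and our detailed comparisons are with \cite{main}. The use of $\log\cdot\,\dl$ on infinitesimal symbols goes back to Bloch \cite{bloch}, and residues of $\log f\,\dl g\wedge\dl h$ appear in the two-dimensional Contou-Carr\`ere symbol \cite{oz}. The facts on residues over an artinian base in \S\ref{resthm} are well known. Apart from definitions, nothing from the papers just mentioned is used in the proofs.

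The paper is organized as follows. In \S 2, we define $W$ and study its dependence on liftings. In \S 3, we compute its residues. In \S 4, we prove the main theorem and specialize it to triples of functions. In \S 5, we check directly that our $\res_c\omega_{m,r}$ is the one of \cite{main}, so that the theorem is about the same regulator.

{\bf Convention.} We fix a field $k$ of characteristic 0 and integers $2\leq m<r<2m$. Exterior powers and tensor products of groups of units are tensored with $\mathbb{Q}$. For a $k$-algebra $R$ we put $R_n:=R[t]/(t^n)$. Differential forms are relative to $k$, so $dt\neq 0$. If $k'/k$ is finite and $R$ is $k'[[s]]$ or $k'((s))$, we use continuous forms on $R$ and $R_n$, so that $\Omega^1_R=R\,ds$. We write $\Tr$ for the field trace to $k$. This is the normalization required by the residue theorem, both here and in \cite{main}.

\section{Construction of the maps from $\Lambda^nR_{2m}^\times$ to $\Omega^{n-1}_{R_m}$}

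\subsection{Definition of $W$}

Let $R$ be a $k$-algebra. For $f\in R_{2m}^\times$, write $\log(f/f(0))=\sum_{1\leq a<2m}\ell_a(f)t^a$ and put
$$
p(f):=\sum_{m\leq a<2m}\ell_a(f)\,t^{a-m}\in R_m.
$$
The map $p$ is a homomorphism and is functorial in $R$. Since $t^{2m}=0$,
\begin{equation}\label{p}
p(1+t^ma)=a\qquad\text{for } a\in R_m.
\end{equation}
By $\dl f\in\Omega^1_{R_m}$ we mean the logarithmic differential of $f$ modulo $t^m$. For $n=2,3$, define $W:\Lambda^nR_{2m}^\times\to\Omega^{n-1}_{R_m}$ by the alternating multilinear expressions
\begin{align*}
W(f\wedge g)&:=p(f)\,\dl g-p(g)\,\dl f,\\
W(f\wedge g\wedge h)&:=p(f)\,\dl g\wedge\dl h+p(g)\,\dl h\wedge\dl f\\
&\qquad+p(h)\,\dl f\wedge\dl g.
\end{align*}
As $t^{m-1}dt=0$ on $R_m$, we have
$$
\Omega^n_{R_m}=(R_m\otimes_R\Omega^n_R)\oplus\bigoplus_{m<j<2m}t^{j-m-1}dt\wedge\Omega^{n-1}_R.
$$
Let $\langle\theta\rangle_j\in\Omega^{n-1}_R$ denote the coefficient of $t^{j-m-1}dt$ in $\theta$. The map $\ell_{m,r}$ of \cite[\S 2]{main} is
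$$
\ell_{m,r}(f\wedge g):=\sum_{1\leq b\leq r-m}b\,\big(\ell_{r-b}(f)\ell_b(g)-\ell_{r-b}(g)\ell_b(f)\big)=\langle W(f\wedge g)\rangle_r.
$$

\subsection{The value of $W$ on boundaries}

For a local $k$-algebra $A$, let $A^\flat$ be the set of $x$ with $x(1-x)\in A^\times$. The Bloch group $B_2(A)$ is the $\mathbb{Q}$-space with generators $[x]$, $x\in A^\flat$, and relations
$$
[x]-[y]+[y/x]-[(1-x^{-1})/(1-y^{-1})]+[(1-x)/(1-y)]=0
$$
for $x,y\in A^\flat$ with $x-y\in A^\times$. The differentials of the Bloch complexes are $\delta[x]:=(1-x)\wedge x$ on $B_2(A)$ and $\delta([x]\otimes y):=(1-x)\wedge x\wedge y$ on $B_2(A)\otimes A^\times$.

\begin{lemma}\label{descent}
Let $R$ be a field. The maps $W\circ\delta$ on $B_2(R_{2m})$ and on $B_2(R_{2m})\otimes R_{2m}^\times$ factor through $B_2(R_m)$ and $B_2(R_m)\otimes R_m^\times$ respectively.
\end{lemma}

\begin{proof}
By (\ref{p}), replacing $x$ with $x+t^ma$ changes $W(\delta[x])$ by
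$$
\frac{-a}{1-x}\cdot\frac{dx}{x}-\frac{a}{x}\cdot\frac{-dx}{1-x}=0.
$$
Every generator and every relation of $B_2(R_m)$ lifts to one of $B_2(R_{2m})$, so the first assertion follows. Since $\dl(1-x)\wedge\dl x=0$, we have
\begin{equation}\label{product}
W(\delta([x]\otimes y))=W(\delta[x])\wedge\dl y,
\end{equation}
which gives the second.
\end{proof}

In particular, $\ell_{m,r}\circ\delta$ induces a map $\li_{m,r}:B_2(R_m)\to R$. This is the additive dilogarithm of \cite{add}, \cite[\S 2]{main}.

\subsection{Behaviour of $W$ with respect to a change of lifting}\label{liftings}

A {\it lifting} of a flat $k_m$-algebra $A$ is a flat $k_{2m}$-algebra $\tilde A$ together with an identification $\tilde A/(t^m)=A$. Multiplication by $t^m$ then identifies $A$ with $t^m\tilde A$. By the five lemma, a homomorphism between two liftings which induces the identity of $A$ is an isomorphism.

Suppose that $A\simeq K_m$ for a field $K\supseteq k$. Since $K/k$ is formally smooth, the map $K\to A$ lifts to $\tilde A$. Hence every isomorphism $K_m\simeq A$ lifts to an isomorphism $K_{2m}\simeq\tilde A$. So all the liftings of $A$ are isomorphic, and they are formally smooth over $k_{2m}$.

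\begin{definition}\label{omega}
For such an $A$, let $I(\tilde A):=\ker(\Lambda^3\tilde A^\times\to\Lambda^3A^\times)$. This space is spanned by the wedges $(1+t^ma)\wedge g\wedge h$. Define $\omega:I(\tilde A)\to\Omega^2_A$ by
$$
\omega\big((1+t^ma)\wedge g\wedge h\big):=a\,\dl g\wedge\dl h.
$$
\end{definition}

The map $\omega$ is well defined because, by (\ref{p}), it is the restriction of $W$ under any isomorphism $\tilde A\simeq K_{2m}$. Its defining formula involves no such isomorphism.

\begin{lemma}\label{variation}
Let $A\simeq K_m$, where $K/k$ has transcendence degree 1, and let $\iota:A\to R_m$ be a map of $k_m$-algebras. Then $\iota$ lifts to a map of $k_{2m}$-algebras $\varphi:\tilde A\to R_{2m}$. For every $\alpha\in\Lambda^3\tilde A^\times$, the form $W(\varphi\alpha)$ is independent of $\varphi$.
\end{lemma}

\begin{proof}
The lifting exists by formal smoothness. Any other one has the form $\varphi'=\varphi+t^mD$ for a derivation $D:A\to R_m$. By (\ref{p}), $p(\varphi'f)-p(\varphi f)=D(f)/\iota(f)$. So for $\alpha=f\wedge g\wedge h$, the difference $W(\varphi'\alpha)-W(\varphi\alpha)$ is the image of $\dl f\wedge\dl g\wedge\dl h$ under the $A$-linear contraction
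$$
\Omega^3_A\to\Omega^2_{R_m},\qquad df\wedge dg\wedge dh\mapsto\sum_{\rm cyclic}D(f)\,d\iota(g)\wedge d\iota(h).
$$
But $\Omega^1_A$ is generated by $dt$ and $dz$, for any $z\in K$ transcendental over $k$. Hence $\Omega^3_A=0$.
\end{proof}

\section{Residues of 2-forms}

Let $k'/k$ be a finite extension, $O:=k'[[s]]$ and $E:=k'((s))$. Then $\Omega^2_{E_m}=E_{m-1}\,dt\wedge ds$. We define
$$
\Res:\Omega^2_{E_m}\to k',\qquad \Res\theta:=\res_{s=0}\langle\theta\rangle_r.
$$
Thus $\Res(f\,dt\wedge ds)$ is the coefficient of $t^{r-m-1}s^{-1}$ in $f$.

\subsection{The residue of $W$ on good elements}\label{good}

An element $y\in E_n^\times$ is {\it good} if $y=us^{v(y)}$ with $u\in O_n^\times$ and $v(y)\in\mathbb{Z}$. Let $G_n$ be the group of good elements, and write $\bar u\in k'_n$ for the value of $u\in O_n$ at $s=0$. The residue map $\res:\Lambda^3G_n\to\Lambda^2k_n'^{\times}$ vanishes on $\Lambda^3O_n^\times$ and sends $s\wedge g\wedge h$ to $\bar g\wedge\bar h$, for $g,h\in O_n^\times$. If $x$, $1-x$ and $y$ are good, one puts
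\begin{equation}\label{resB}
\res([x]\otimes y):=\begin{cases}v(y)[\bar x]\in B_2(k'_n)&\text{if }x\in O_n^\flat,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We have $\res\delta([x]\otimes y)=\delta\res([x]\otimes y)$. This is clear if $x\in O_n^\flat$. Otherwise one of $x$, $1-x$ and $1-x^{-1}$ is a unit $u$ with $\bar u=1$. Then $\delta[x]$ is the wedge of $u$ with a good element, and both sides vanish.

\begin{lemma}\label{goodres}
{\rm (i)} For $\alpha\in\Lambda^3G_{2m}$, we have $\Res W(\alpha)=\ell_{m,r}(\res\alpha)$.

{\rm (ii)} Let $\beta$ be a linear combination of symbols $[x]\otimes y$ with $x,1-x,y\in G_m$. If $\tilde\beta\in B_2(E_{2m})\otimes E_{2m}^\times$ is any lifting of its class in $B_2(E_m)\otimes E_m^\times$, then $\Res W(\delta\tilde\beta)=\li_{m,r}(\res\beta)$.
\end{lemma}

\begin{proof}
(i) On $\Lambda^3O_{2m}^\times$ the form $W$ has no pole, and both sides vanish. For $g,h\in O_{2m}^\times$ we have $W(s\wedge g\wedge h)=W(g\wedge h)\wedge ds/s$, because $p(s)=0$. The residue of this form is $\langle W(\bar g\wedge\bar h)\rangle_r=\ell_{m,r}(\bar g\wedge\bar h)$.

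(ii) By Lemma \ref{descent}, we may assume that $\beta=[x]\otimes y$ and choose the lifting freely. Choose a good lifting $\tilde y$ of $y$, and a lifting $\tilde x$ of $x$ such that $\tilde x$ and $1-\tilde x$ are both good. For the latter, take any good lifting of $x$ if $v(x)\neq0$, and let $1-\tilde x$ be any good lifting of $1-x$ if $v(x)=0$. For $\tilde\beta=[\tilde x]\otimes\tilde y$, part (i) gives
$$
\Res W(\delta\tilde\beta)=\ell_{m,r}(\res\delta\tilde\beta)=\ell_{m,r}(\delta\res\tilde\beta)=\li_{m,r}(\res\beta).
$$
\end{proof}

\subsection{The residue theorem over $k_m$}\label{resthm}

We use two classical facts \cite{tate}. The residue of a 1-form on $k'((s))$ does not depend on the uniformizer. For a rational 1-form on a smooth projective curve over $k$, the traces of the residues at all closed points add up to zero.

For $\nu\in tE_m$, the substitution $s\mapsto s+\nu$ is the automorphism $\sigma_\nu(f):=\sum_{n\geq0}\nu^n\partial_s^n(f)/n!$ of $E_m$. The sum is finite, since $\nu$ is nilpotent. These are all the continuous $k_m$-automorphisms of $E_m$ which are the identity modulo $t$.

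\begin{lemma}\label{taylor}
The map $\Res$ is invariant under $\sigma_\nu$. It can therefore be computed with any element of $E_m$ which reduces to a uniformizer of $E$ in place of $s$.
\end{lemma}

\begin{proof}
We have $\sigma_\nu(f\,dt\wedge ds)=\sigma_\nu(f)(1+\partial_s\nu)\,dt\wedge ds$, and
$$
\sigma_\nu(f)(1+\partial_s\nu)-f=\partial_s\Big(\sum_{n\geq1}\frac{\nu^n}{n!}\,\partial_s^{n-1}f\Big)
$$
has no term in $s^{-1}$. A general change of coordinate is the composition of some $\sigma_\nu$ and a change of uniformizer in $E$.
\end{proof}

Let $C/k_m$ be a smooth projective curve, $\underline{C}$ its closed fiber and $|C|$ its set of closed points. Treating the components separately, we assume that $\underline{C}$ is connected, with generic point $\eta$ and function field $K$. From now on $A:=\mathcal{O}_{C,\eta}$. By smoothness there is a {\it splitting} $K_m\simeq A$, that is, an isomorphism of $k_m$-algebras which is the identity modulo $t$. For $c\in|C|$, let $s_c\in\mathcal{O}_{C,c}$ lift a uniformizer. Sending $s_c$ to $s$ identifies $\hat{\mathcal{O}}_{C,c}$ with $k(c)[[s]]_m$ and gives an expansion map
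$$
\iota_c:A\to k(c)((s))_m.
$$

\begin{corollary}\label{sumres}
For $\theta\in\Omega^2_A$, we have $\sum_{c\in|C|}\Tr\Res(\iota_c\theta)=0$.
\end{corollary}

\begin{proof}
Fix a splitting $A=K_m$. Given $c$, let $z\in K$ be the reduction of $s_c$, so that $\iota_c(z)=s+\nu$ with $\nu$ divisible by $t$. Let $e:K_m\to k(c)((s))_m$ be the coefficientwise Laurent expansion with $e(z)=s$. The maps $\iota_c$ and $\sigma_\nu\circ e$ agree on $k(z)$ and agree modulo $t$. Since $K/k(z)$ is \'etale, they are equal. By Lemma \ref{taylor}, $\Res(\iota_c\theta)$ is the residue at $c$ of the rational 1-form $\langle\theta\rangle_r$ on $\underline{C}$. Now apply the classical residue theorem.
\end{proof}

\section{Construction of the regulator}

\subsection{The complex and the formula}\label{setup}

We recall the setting of \cite[\S 7.1]{main}. For each $c\in|C|$ we are given a smooth lifting $\fc\subseteq C$, and we take $s_c$ to be a generator of its ideal. The ring of functions $k(\fc)$ is canonically $k(c)_m$. An element of $A^\times$ is {\it good at $\fc$} if it lies in $\mathcal{O}_{C,c}^\times\cdot s_c^{\mathbb{Z}}$. The maps of \S\ref{good} give residue maps $\res_\fc$, which do not depend on the generator $s_c$.

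For a nonempty open set $U$, let $\mathcal{G}(U)\subseteq A^\times$ be the group of elements which are good at $\fc$ for all $c\in U$. Let $\mathcal{B}_2$ be the sheaf associated to the following presheaf of $\mathbb{Q}$-spaces. On $U$ it has generators $[x]$, with $x,1-x\in\mathcal{G}(U)$, and five-term relations for the pairs with $x-y\in\mathcal{G}(U)$. The generic stalks of $\mathcal{G}$ and $\mathcal{B}_2$ are $A^\times$ and $B_2(A)$. By definition, ${\rm H}^3_B(C,\mathbb{Q}(3))$ is the third hypercohomology group of the complex $\Gamma'$ of sheaves on $\underline{C}$,
$$
\mathcal{B}_2\otimes\mathcal{G}\xrightarrow{(\res,\,\delta)}\bigoplus_c i_{c*}B_2(k(\fc))\oplus\Lambda^3\mathcal{G}\xrightarrow{-\delta+\res}\bigoplus_c i_{c*}\Lambda^2k(\fc)^\times,
$$
placed in degrees $[2,4]$. Here $i_c$ is the inclusion of $c$. Let $\Gamma''$ be the quotient of $\Gamma'$ formed by the first two terms.

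Let $U_\bullet=\{U_i\}$ be a cover of $\underline{C}$ by nonempty open sets. A cocycle $\gamma\in\check{\rm Z}^3(U_\bullet,\Gamma'')$ consists of sections $\gamma_i\in(\Lambda^3\mathcal{G})(U_i)$ and $\beta_{ij}\in(\mathcal{B}_2\otimes\mathcal{G})(U_{ij})$, and of elements $\varepsilon_{i,c}\in B_2(k(\fc))$ for $c\in U_i$, almost all zero for each $i$. On the overlaps they satisfy
\begin{equation}\label{cocycle}
\delta\beta_{ij}=\gamma_j-\gamma_i,\qquad\res_\fc\beta_{ij}=\varepsilon_{j,c}-\varepsilon_{i,c},\qquad\beta_{il}=\beta_{ij}+\beta_{jl}.
\end{equation}
Formula (\ref{formula}) requires the following choices.

(i) A lifting $\tilde A$ of $A$, an index $i$, and a lifting $\tilde\gamma_\eta\in\Lambda^3\tilde A^\times$ of the generic germ of $\gamma_i$.

(ii) For each $c$, an index $j_c$ with $c\in U_{j_c}$, and a lifting $\tilde\beta_c\in B_2(\tilde A)\otimes\tilde A^\times$ of the generic germ of $\beta_{j_ci}$.

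(iii) For each $c$, a lifting $\tilde A_c$ of $\hat{\mathcal{O}}_{C,c}$, a lifting $\tilde\fc$ of $\fc$, cut out by an element $\tilde s_c$ which lifts $s_c$, and a good lifting $\tilde\gamma_c\in\Lambda^3(\tilde A_c^\times\cdot\tilde s_c^{\mathbb{Z}})$ of the germ of $\gamma_{j_c}$ at $c$.

(iv) For each $c$, a map of $k_{2m}$-algebras $\varphi_c:\tilde A\to\tilde A_c[1/\tilde s_c]$ which lifts $\iota_c$.

The first two terms of (\ref{formula}) are defined through the canonical isomorphisms $k(\tilde\fc)=k(c)_{2m}$ and $k(\fc)=k(c)_m$. For the third, suppose that $\alpha\in\Lambda^3\tilde A^\times$ and $\alpha'\in\Lambda^3\tilde A_c[1/\tilde s_c]^\times$ have the same image in $\Lambda^3k(c)((s))_m^\times$. Then $\varphi_c\alpha-\alpha'\in I(\tilde A_c[1/\tilde s_c])$, and we put
\begin{equation}\label{resomega}
\res_c\omega_{m,r}(\alpha,\alpha'):=\Res\omega(\varphi_c\alpha-\alpha')\in k(c).
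\end{equation}
By (\ref{cocycle}), this applies to $\alpha=\tilde\gamma_\eta-\delta\tilde\beta_c$ and $\alpha'=\tilde\gamma_c$. By Lemma \ref{taylor}, it does not depend on the generator $s_c$, which we now keep fixed. In \S 5 we check that (\ref{resomega}) agrees with the definition in \cite{main}. The liftings there are taken over $k[[t]]$, but they enter the formula only through their reductions modulo $t^r$. That case is therefore obtained from ours by reducing modulo $t^{2m}$.

\subsection{The local symbols}

Let $\tilde A$ be a lifting of $A$. For $c\in|C|$, define
$$
\Phi_c:\Lambda^3\tilde A^\times\to k(c),\qquad\Phi_c(\alpha):=\Res W(\varphi\alpha),
$$
where $\varphi:\tilde A\to k(c)((s))_{2m}$ is any lifting of $\iota_c$. By Lemma \ref{variation}, the choice of $\varphi$ does not matter.

\begin{proposition}\label{symbol}
Let $\alpha\in\Lambda^3\tilde A^\times$.

{\rm (a)} Let $\tilde A_c$, $\tilde\fc$ and $\varphi_c$ be as in {\rm (iii)} and {\rm (iv)}. If $\alpha'\in\Lambda^3(\tilde A_c^\times\cdot\tilde s_c^{\mathbb{Z}})$ and $\alpha$ have the same image in $\Lambda^3k(c)((s))_m^\times$, then
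$$
\ell_{m,r}(\res_{\tilde\fc}\alpha')+\res_c\omega_{m,r}(\alpha,\alpha')=\Phi_c(\alpha).
$$

{\rm (b)} If $\beta$ is a section of $\mathcal{B}_2\otimes\mathcal{G}$ near $c$, and $\tilde\beta\in B_2(\tilde A)\otimes\tilde A^\times$ lifts its generic germ, then $\Phi_c(\delta\tilde\beta)=\li_{m,r}(\res_\fc\beta)$.

{\rm (c)} $\Phi_c(\alpha)=0$ for all but finitely many $c$.

{\rm (d)} If $\alpha\in I(\tilde A)$, then $\sum_c\Tr\Phi_c(\alpha)=0$.
\end{proposition}

\begin{proof}
(a) The ring $\tilde A_c$ is an extension of $\hat{\mathcal{O}}_{C,c}$ by $t^m\tilde A_c\simeq\hat{\mathcal{O}}_{C,c}$, so it is $\tilde s_c$-adically complete. The field $k(c)$ lifts to it, being \'etale over $k$. Hence $s\mapsto\tilde s_c$ defines an isomorphism of liftings $k(c)[[s]]_{2m}\simeq\tilde A_c$. Under this isomorphism $\alpha'$ lies in $\Lambda^3G_{2m}$, the map $\omega$ is the restriction of $W$, and $\varphi_c$ is a possible choice of $\varphi$. By Lemma \ref{goodres}(i),
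$$
\res_c\omega_{m,r}(\alpha,\alpha')=\Res W(\varphi_c\alpha)-\Res W(\alpha')=\Phi_c(\alpha)-\ell_{m,r}(\res_{\tilde\fc}\alpha').
$$

(b) Apply Lemma \ref{goodres}(ii) to the expansion of the germ of $\beta$ at $c$ and to its lifting $\varphi\tilde\beta$.

(c) Let $U={\rm Spec}\,S\subseteq\underline{C}$ be a nonempty affine open set. By smoothness $\mathcal{O}_C(U)\simeq S_m$. This induces a splitting $A\simeq K_m$, which lifts to $\tilde A\simeq K_{2m}$. After shrinking $U$, we have $\alpha\in\Lambda^3S_{2m}^\times$. For $c\in U$, the map $\iota_c:S_m\to k(c)[[s]]_m$ lifts to $S_{2m}\to k(c)[[s]]_{2m}$, since $S/k$ is smooth. Take $\varphi$ to be the localization of this map. Then $W(\varphi\alpha)$ has no pole.

(d) Evaluating on $(1+t^ma)\wedge g\wedge h$, we see that $W(\varphi\alpha)=\iota_c\,\omega(\alpha)$ for all $\alpha\in I(\tilde A)$ and all $c$. Apply Corollary \ref{sumres} to $\omega(\alpha)\in\Omega^2_A$.
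\end{proof}

\subsection{Proof that $\rho_{m,r}$ is well defined}

For $\lambda\in k^\times$, let $\lambda\star$ denote base change along the automorphism $t\mapsto\lambda t$. It takes a cocycle $\gamma$ on $C$ to a cocycle $\lambda\star\gamma$ on $\lambda\star C$, relative to the liftings $\lambda\star\fc$. To say that $\rho_{m,r}$ has {\it $\star$-weight} $r$ means that $\rho_{m,r}(\lambda\star\gamma)=\lambda^r\rho_{m,r}(\gamma)$.

\begin{theorem}[\"Unver {\cite[\S 7.1]{main}}]\label{mainthm}
Let $2\leq m<r<2m$. The sum {\rm (\ref{formula})} is finite, is equal to {\rm (\ref{closed})}, and is independent of the choices {\rm (i)--(iv)}. The resulting homomorphism $\rho_{m,r}:\check{\rm Z}^3(U_\bullet,\Gamma'')\to k$ vanishes on coboundaries and induces a map
$$
\rho_{m,r}:{\rm H}^3_B(C,\mathbb{Q}(3))\to k
$$
of $\star$-weight $r$.
\end{theorem}

\begin{proof}
{\it Independence of {\rm (iii)} and {\rm (iv)}.} By Proposition \ref{symbol}(a), the summand of (\ref{formula}) at $c$ is the trace of
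$$
T_c:=\Phi_c(\tilde\gamma_\eta-\delta\tilde\beta_c)-\li_{m,r}(\varepsilon_{j_c,c}),
$$
which does not involve these choices. This also proves (\ref{closed}).

{\it Independence of {\rm (ii)}.} Replace $j=j_c$ and $\tilde\beta_c$ with $j'$ and $\tilde\beta'_c$. Then $\tilde\beta_c-\tilde\beta'_c$ lifts the generic germ of $\beta_{jj'}$, which is a section near $c$. By Proposition \ref{symbol}(b) and (\ref{cocycle}), $T_c$ changes by
$$
\li_{m,r}(\res_\fc\beta_{jj'})-\li_{m,r}(\varepsilon_{j',c}-\varepsilon_{j,c})=0.
$$

{\it Finiteness.} For $c\in U_i$ we may now take $j_c=i$ and $\tilde\beta_c=0$. Then $T_c=\Phi_c(\tilde\gamma_\eta)-\li_{m,r}(\varepsilon_{i,c})$, which vanishes for almost all $c$ by Proposition \ref{symbol}(c). The complement of $U_i$ is finite.

{\it Independence of {\rm (i)}.} Any two liftings of $A$ are isomorphic, and an isomorphism of liftings preserves each $\Phi_c$. So we may fix $\tilde A$. For a fixed $i$, two choices of $\tilde\gamma_\eta$ differ by an element of $I(\tilde A)$, and they give the same sum by Proposition \ref{symbol}(d). To pass from $i$ to $i'$, choose a lifting $\tilde\beta$ of the generic germ of $\beta_{ii'}$. By (\ref{cocycle}), $\tilde\gamma_\eta+\delta\tilde\beta$ and $\tilde\beta_c+\tilde\beta$ are admissible choices for $i'$, and they give the same $T_c$.

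Since liftings can be added, $\rho_{m,r}$ is a homomorphism.

{\it Coboundaries.} Suppose that $\gamma_i=\delta\xi_i$, $\varepsilon_{i,c}=\res_\fc\xi_i$ and $\beta_{ij}=\xi_j-\xi_i$, with $\xi_i\in(\mathcal{B}_2\otimes\mathcal{G})(U_i)$. Lift the generic germ of each $\xi_j$ to $\tilde\xi_j$, and take $\tilde\gamma_\eta=\delta\tilde\xi_i$ and $\tilde\beta_c=\tilde\xi_i-\tilde\xi_{j_c}$. By Proposition \ref{symbol}(b),
$$
T_c=\Phi_c(\delta\tilde\xi_{j_c})-\li_{m,r}(\res_\fc\xi_{j_c})=0.
$$

{\it Passage to cohomology.} Choices for a refinement of $U_\bullet$ give choices for $U_\bullet$ with the same $T_c$. So $\rho_{m,r}$ is defined on the colimit $\check{\rm H}^3(\underline{C},\Gamma'')$. The \v{C}ech and derived functor cohomology of a sheaf agree in degrees 0 and 1, and $\Gamma''$ is concentrated in degrees 2 and 3. By the five lemma, this colimit is ${\rm H}^3(\underline{C},\Gamma'')$. We compose with the map induced by $\Gamma'\to\Gamma''$.

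{\it Weight.} Compute $\rho_{m,r}(\lambda\star\gamma)$ with the base changes of the choices made for $\gamma$. This substitutes $\lambda t$ for $t$ in all the expansions. We have $p(\lambda\star f)=\lambda^m(\lambda\star p(f))$ and $\langle\lambda\star\theta\rangle_r=\lambda^{r-m}\langle\theta\rangle_r$. Hence $\langle W(\cdot)\rangle_r$ is multiplied by $\lambda^r$, both on $\Lambda^2$ and on $\Lambda^3$. The same then holds for both terms of $T_c$.
\end{proof}

\subsection{A formula for the infinitesimal Chow dilogarithm}

A global section of $\Lambda^3\mathcal{G}$ is a cocycle for the trivial cover, with $\varepsilon=0$ and $\beta=0$. In this case (\ref{closed}) reads as follows.

\begin{corollary}
Let $f,g,h\in\mathcal{G}(\underline{C})$, and let $\tilde f,\tilde g,\tilde h\in\tilde A^\times$ be arbitrary liftings. Then
$$
\rho_{m,r}(f\wedge g\wedge h)=\sum_{c\in|C|}\Tr\Phi_c(\tilde f\wedge\tilde g\wedge\tilde h).
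$$
\end{corollary}

For example, let $C=\mathbb{P}^1_{k_m}$ and $a\in k_m^\flat$, and suppose that $0$, $1$, $\infty$ and $a$ are among the chosen liftings of points. Proposition \ref{symbol}(b), applied to $[z]\otimes(z-a)$, gives $\rho_{m,r}((1-z)\wedge z\wedge(z-a))=\li_{m,r}(a)$.

\section{Comparison with the original definition of $\res_c\omega_{m,r}$}

\subsection{The maps $L_{m,r}$ and $\Omega_{m,r}$}

Let $R$ be $K$ or $k'((s))$. Put $d\ell_0(f):=\dl f(0)$ and $\li_{m,m}:=0$. For two maps $u$ and $v$ on units, put $(u\wedge v)(f\wedge g):=u(f)v(g)-u(g)v(f)$. The symbol $\ell_0$ will only occur with coefficient zero, and such terms are to be omitted. In \cite[\S 4.2]{main}, a map on $B_2(R_m)\otimes R_m^\times$ is defined by
$$
L_{m,r}:=\sum_{m\leq j\leq r}\li_{m,j}\otimes d\ell_{r-j}-\sum_{m\leq j<r}\frac{r-j}{j}\,\beta_m(j)\otimes\ell_{r-j},
$$
where
$$
\beta_m(j):=d\,\li_{m,j}+\sum_{\substack{a+b=j\\1\leq a,b<m}}b\,(d\ell_a\wedge\ell_b)\circ\delta.
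$$
We take its values in forms relative to $k$. In \cite[\S 5.1]{main}, an element $\alpha$ of the kernel of $\Lambda^3R_r^\times\to\Lambda^3R_m^\times$ is written as $\alpha_0+\delta\xi$, where $\alpha_0$ is a sum of wedges with a factor in $k^\times$. Then $\Omega_{m,r}(\alpha)$ is defined to be $L_{m,r}(\xi\bmod t^m)$.

Our map $\langle W(\cdot)\rangle_r$ only involves the $\ell_a$ with $a<r$, so it factors through $\Lambda^3R_r^\times$.

\begin{proposition}\label{compare}
For $\xi\in B_2(R_r)\otimes R_r^\times$, we have $L_{m,r}(\xi\bmod t^m)=\langle W(\delta\xi)\rangle_r$. Consequently every decomposition $\alpha=\alpha_0+\delta\xi$ as above gives $\Omega_{m,r}(\alpha)=\langle W(\alpha)\rangle_r$.
\end{proposition}

\begin{proof}
We may assume that $\xi$ is the reduction of $[x]\otimes y$, with $x\in R_{2m}^\flat$ and $y\in R_{2m}^\times$. For $m\leq j<r$, let $\sum'$ denote the sum over $a+b=j$ with $a\geq m$ and $b\geq0$. All wedges of maps below are evaluated on $\delta[x]$. Put $\kappa_j:=\sum'\ell_a\wedge d\ell_b$. In $W(\delta[x])$, the coefficient of $t^{j-m}$ in the part without $dt$ is $\kappa_j$, and the coefficients of the part with $dt$ are the additive dilogarithms of $x$. So (\ref{product}) gives
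$$
\langle W(\delta\xi)\rangle_r=\sum_{m\leq j\leq r}\li_{m,j}(x)\,d\ell_{r-j}(y)-\sum_{m\leq j<r}(r-j)\,\ell_{r-j}(y)\,\kappa_j.
$$
It remains to show that $\beta_m(j)([x])=j\kappa_j$. The identity $\dl(1-x)\wedge\dl x=0$ also holds on $R_{2m}$, and its coefficient of $t^{j-1}dt$ gives
$$
\sum_{a+b=j,\ a,b\geq0}b\,d\ell_a\wedge\ell_b=0.
$$
Since $m\leq j<2m$, each pair $(a,b)$ satisfies exactly one of the conditions $1\leq a,b<m$, or $a\geq m$, or $b\geq m$. Therefore
$$
\sum_{\substack{a+b=j\\1\leq a,b<m}}b\,d\ell_a\wedge\ell_b={\sum}'\big(a\,\ell_a\wedge d\ell_b-b\,d\ell_a\wedge\ell_b\big).
$$
Adding $d\,\li_{m,j}(x)=\sum'b\,(d\ell_a\wedge\ell_b+\ell_a\wedge d\ell_b)$, we obtain $j\kappa_j$. The last assertion follows because $p$ and $\dl$ vanish on $k^\times$, so that $\langle W(\alpha_0)\rangle_r=0$.
\end{proof}

\subsection{The residues}

In \cite[\S 5.5]{main}, $\res_c\omega_{m,r}(\alpha,\alpha')$ is computed in three steps. One identifies the two liftings modulo $t^r$ on the punctured formal neighborhood of $c$, chooses a splitting, and takes the residue of $\Omega_{m,r}(\alpha-\alpha')$. The first two steps amount to the choice of $\varphi_c$ and of a coordinate on $\tilde A_c[1/\tilde s_c]$, both modulo $t^r$. Both lift modulo $t^{2m}$, the former by formal smoothness of $\tilde A$. In this coordinate, Proposition \ref{compare} and Definition \ref{omega} give
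$$
\Omega_{m,r}(\varphi_c\alpha-\alpha')=\langle\omega(\varphi_c\alpha-\alpha')\rangle_r.
$$
By Lemma \ref{taylor}, the residue of this 1-form is (\ref{resomega}), whichever coordinate was chosen. Thus (\ref{formula}) is, term by term, the formula of \cite{main}.

\end{document}
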